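\documentclass[aip,jcp,amsmath,amssymb,reprint]{revtex4-1}

\usepackage{amsthm}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Normal Hyperbolicity and Recrossing in Multidimensional Transition States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In three or more degrees of freedom, transition state theory is built on an invariant sphere in phase space and on the reaction cylinders that are attached to it when it is normally hyperbolic. For the hydrogen exchange reaction, Allahem and Bartsch concluded from Lyapunov exponents that normal hyperbolicity is lost only in a narrow energy interval and then returns. We show that the Lyapunov test is incomplete and prove a necessary and sufficient criterion: In addition, a Schr\"odinger operator that describes the transverse motion must be positive. The published Floquet multipliers then imply that the sphere does not regain normal hyperbolicity anywhere below the conical intersection, and that its reaction cylinders cease to exist. The sign of the same operator decides whether the dividing surface is locally recrossed. We also extend the exactness theorem of Pechukas and Pollak to arbitrary dimension, without assuming normal hyperbolicity: In $n$ degrees of freedom, transition state theory is exact within a bottleneck unless the trapped trajectories outside the sphere form a set of dimension at least $2n-3$.
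\end{abstract}

\pacs{82.20.Db, 34.50.Lf, 05.45.-a}
\keywords{Transition state theory, NHIM.}

\maketitle

\section{\label{sec:intro}Introduction}

Transition state theory (TST) replaces the rate of a reaction by the flux through a surface that divides reactants from products. The result is exact in classical mechanics if no trajectory crosses that surface twice. For collinear reactions, Pollak and Pechukas\cite{Pollak78} constructed the best surface from a periodic orbit, and they proved that it gives the exact rate if this orbit is unique.\cite{Pechukas79}

In $n\ge3$ degrees of freedom, the periodic orbit is replaced by an invariant sphere of dimension $2n-3$.\cite{Uzer02} Following Ref.~\onlinecite{Allahem12}, we call it the central sphere. Just above the reaction threshold it is a normally hyperbolic invariant manifold\cite{Fenichel71,HPS} (NHIM). It then has stable and unstable manifolds, the reaction cylinders, which enclose the reactive trajectories.

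At higher energies normal hyperbolicity can break down. This process has been studied with normal forms\cite{Li06} and in separable models.\cite{Mauguiere13} Teramoto \textit{et al}\cite{Teramoto15} classified breakdown mechanisms by the multipliers of periodic orbits and gave a sufficient condition for breakdown along homoclinic and heteroclinic orbits. Examples are also known in which a NHIM breaks down while its growth rates stay away from their critical values.\cite{Haro06,Yang09} MacKay and Strub\cite{MacKay14} described bifurcations in which the transition state changes its topology but remains normally hyperbolic.

For the $\text{H}+\text{H}_2$ exchange reaction in three degrees of freedom, Allahem and Bartsch\cite{Allahem12} compared Lyapunov exponents within and transverse to the central sphere. They reported that normal hyperbolicity is violated by a single periodic orbit in an interval of about $0.003$~eV, and that it is then restored up to the conical intersection, $2$~eV higher. They inferred that the reaction cylinders exist throughout the upper range and that normal hyperbolicity is not directly linked to the failure of TST. The phase space structures responsible for that failure were left as an open question.

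In this paper we determine exactly when a central sphere is normally hyperbolic, for any $n\ge3$ and without assuming a symmetry. The comparison of Lyapunov exponents must be supplemented by one inequality, $\Lambda>0$, where $\Lambda$ is the bottom of the spectrum of a transverse Schr\"odinger operator. For hydrogen exchange, the multipliers in Ref.~\onlinecite{Allahem12} imply $\Lambda<0$ in the whole upper range. Normal hyperbolicity is therefore not restored. We also show that the sign of $\Lambda$ separates the absence of local recrossing from unlimited local recrossing, and we prove a multidimensional counterpart of the Pechukas--Pollak theorem that identifies which trapped sets can make TST fail. All theorems are proved analytically. Their application to hydrogen exchange takes published numerical results as its input.

The linear part of our argument adapts ideas from two other fields. One is Johnson's gap labelling,\cite{Johnson86,Damanik22} in which the topology of a flow restricts the rotation numbers of hyperbolic linear equations driven by it. The other is the relation between hyperbolicity and conjugate points in geodesic flows.\cite{Eberlein73,Klingenberg74} The nonlinear part uses the isolating blocks of Conley and Easton.\cite{Conley71}

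The paper is arranged as follows. Sec.~\ref{sec:setup} describes the phase space near the central sphere. In Sec.~\ref{sec:h3} we prove a sign rule for Floquet multipliers and apply it to hydrogen exchange. Sec.~\ref{sec:criterion} contains the criterion for normal hyperbolicity and Sec.~\ref{sec:trapped} the exactness theorem. In Sec.~\ref{sec:breakdown} we connect the two. The appendix gives a model in which normal hyperbolicity does return.

\section{\label{sec:setup}The phase space structure near the central sphere}

Consider a smooth Hamiltonian $H$ on an open subset of $\R^{2n}$, $n\ge3$, with symplectic form $\omega$ and flow $\phi_t$. A dot denotes the derivative along the flow. We work in the energy shell $\Sigma=\{H=E\}$ and make two assumptions.

(i) The central sphere $S$ is a regular energy level of a smooth invariant symplectic submanifold $M$ of dimension $2n-2$, the centre manifold. It is diffeomorphic to $S^{2n-3}$.

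(ii) The dividing surface $D$ is a $(2n-2)$-sphere. It is the regular zero set of a smooth function $F$ defined near $D$ in $\Sigma$. We have $S=\{F=\dot F=0\}$, and $dF$ and $d\dot F$ are independent on $S$. The sphere $S$ cuts $D$ into two discs $D_\pm$, on which $\pm\dot F>0$.

This is the usual geometry of TST,\cite{Uzer02} with no assumption about stability. Because $n\ge3$, the sphere $S$ is simply connected. The flow on $S$ preserves the microcanonical measure, which is finite and positive on open sets.

Let $\nu$ be the symplectic complement of $TM$ along $S$. Then $T\Sigma=TS\oplus\nu$. The linearized flow $d\phi_t$ preserves both summands, as well as the area form $\omega$ on the planes of $\nu$. We call $\nu$ \emph{hyperbolic} if it is the sum of two continuous invariant line fields $\nu^s$ and $\nu^u$ that are contracted and expanded, respectively, at a uniform exponential rate. The sphere is \emph{$k$-normally hyperbolic}, $k\ge1$, if in addition there are $C,\kappa>0$ such that
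\begin{equation}
\begin{split}
\|d\phi_{t}|_{T_zS}\|^k &\le Ce^{-\kappa t}\,\|d\phi_{t}|_{\nu^u_z}\|,\\
\|d\phi_{-t}|_{T_zS}\|^k &\le Ce^{-\kappa t}\,\|d\phi_{-t}|_{\nu^s_z}\|
\end{split}
\label{NH}
\end{equation}
for all $z\in S$ and $t\ge0$. It is a NHIM if this holds for $k=1$. The standard definition\cite{HPS} allows any invariant complement of $TS$, but projection along $TS$ reduces it to the present one.

By a \emph{reaction cylinder} we mean a locally invariant $C^1$ hypersurface with boundary in $\Sigma$ whose boundary is $S$. Each branch of the stable or unstable manifold of a NHIM is an example.

For a variation $\sigma(t)\in\nu$, put $\xi=dF(\sigma)$, so that $\dot\xi=d\dot F(\sigma)$. By (ii), $\xi$ and $\dot\xi$ are coordinates on $\nu$. Hence $\ddot\xi=\alpha\xi+\beta\dot\xi$ with smooth functions $\alpha$ and $\beta$ on $S$. Define $a>0$ by $|d\xi\wedge d\dot\xi|=a|\omega|$. The Wronskian of two solutions is then a constant multiple of $a$, so that $\beta=\dot a/a$. The variable $u=\xi/\sqrt a$ therefore obeys
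\begin{equation}
\ddot u=W(\phi_tz)\,u,\qquad W=\alpha+\tfrac14\beta^2-\tfrac12\dot\beta .
\label{Hill}
\end{equation}
We use $(u,\dot u)$ as global coordinates on $\nu$.

For Lipschitz functions $u\neq0$ of compact support we define
\begin{equation}
\begin{split}
Q_z[u]&=\int\bigl(\dot u^2+W(\phi_tz)\,u^2\bigr)\,dt,\\
\Lambda&=\inf_{z\in S}\,\inf_u\,\frac{Q_z[u]}{\int u^2\,dt}.
\end{split}
\label{Lambda}
\end{equation}
Thus $\Lambda$ is the lowest point in the spectra of the operators $-d^2/dt^2+W(\phi_tz)$. For a harmonic barrier with instability rate $\lambda$ we have $\Lambda=\lambda^2$.

We will need Jacobi's classical criterion: \emph{$\Lambda<0$ if and only if a nonzero solution of \eqref{Hill}, for some $z$, has two zeros.} Indeed, the part of such a solution between its zeros, extended by zero, has $Q_z=0$. If $\Lambda\ge0$, it would minimize $Q_z$ and thus solve \eqref{Hill} for all $t$, which is impossible. Conversely, if $\Lambda<0$, the lowest Dirichlet eigenvalue on some interval $[0,T]$ is negative for some $z$. By Sturm comparison, the solution with $u(0)=0$ and $\dot u(0)=1$ then vanishes again in $(0,T)$.

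\section{\label{sec:h3}The hydrogen exchange reaction}

A Lyapunov exponent depends only on the modulus of a Floquet multiplier. On a sphere, the sign matters as well.

\begin{theorem}\label{thm:sign}
If $S$ is a NHIM, or if it has a single reaction cylinder, then both transverse Floquet multipliers of every periodic orbit in $S$ are real and positive.
\end{theorem}

\begin{proof}
In either case $\nu$ contains a continuous invariant line field: $\nu^u$, or the intersection of $\nu$ with the tangent spaces of the cylinder. Because $S$ is simply connected, this line field is spanned by a continuous nonvanishing vector field $e$. Write
\[
d\phi_t\,e(z)=m(t,z)\,e(\phi_tz).
\]
The factor $m$ is continuous, never zero, and equal to $1$ at $t=0$. It is therefore positive. If $z$ has period $T$, the transverse multipliers are $m(T,z)$ and $1/m(T,z)$.
\end{proof}

The theorem is false for $n=2$. There $S$ is a circle, and an orbit with negative multipliers can be a NHIM whose invariant manifolds are M\"obius strips. Such a strip cannot be extended over a simply connected sphere.

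The Hamiltonian studied in Ref.~\onlinecite{Allahem12} is
\begin{equation}
H=\frac1{m_H}\left[p_r^2+\tfrac34(p_x^2+p_y^2)+\frac{(xp_y-yp_x)^2}{r^2}\right]+V,
\label{H3}
\end{equation}
where $V(r,x,y)$ is the Porter--Karplus potential,\cite{Porter64} $r$ is the distance between the outer atoms, and $(x,y)$ locates the middle atom relative to their midpoint. By reflection symmetry, $M=\{x=p_x=0\}$ is invariant. Between the saddle energy $-4.3504$~eV and the conical intersection at $E_\text{c.i.}=-1.9514$~eV, the accessible region of the $(r,y)$ plane around the saddle is a disc.\cite{Allahem12} Hence $S$ is a 3-sphere, and (i) and (ii) hold with $F=x$. Linearizing Hamilton's equations gives $W=\dot\gamma+\gamma^2-ac$, where
\begin{gather*}
a=\frac1{m_H}\left(\frac32+\frac{2y^2}{r^2}\right),\qquad
c=\frac{\partial^2V}{\partial x^2}+\frac{2p_y^2}{m_Hr^2},\\
\gamma=-\frac{2yp_y}{m_Hr^2}-\frac{\dot a}{2a}.
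\end{gather*}

\begin{table}
\caption{\label{tab}Floquet multipliers of the symmetric stretch periodic orbit, rounded from Table~I of Ref.~\onlinecite{Allahem12}. One member of each reciprocal pair is shown.}
\begin{ruledtabular}
\begin{tabular}{lcc}
$E$ (eV) & Within $S$ & Transverse\\
\hline
$-4.35$    & $-0.950+0.313i$ & $543.6$\\
$-4.02482$ & $-2.8025$ & $2.8022$\\
$-4.02425$ & $-2.805$ & $0.951+0.309i$\\
$-4.02251$ & $-2.812$ & $-0.986+0.169i$\\
$-4.02195$ & $-2.814$ & $-2.839$\\
$-4.0$     & $-2.905$ & $-52.86$\\
$-3.5$     & $-4.639$ & $-1923$\\
$-3.0$     & $-5.863$ & $-6579$
\end{tabular}
\end{ruledtabular}
\end{table}

The sphere contains the symmetric stretch periodic orbit (SSPO), on which $y=p_y=0$. Its multipliers are listed in Table~\ref{tab}. At $-4.02482$~eV the transverse instability has dropped below the internal one. The transverse multipliers then move along the unit circle from $+1$ to $-1$ and leave it on the negative real axis. In the last four rows they dominate again in modulus, which was taken as the return of normal hyperbolicity. Because they are negative, Theorem~\ref{thm:sign} shows that $S$ is not a NHIM at any of these energies.

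The transverse multipliers are those of the collinear reaction. Their sign has been confirmed independently by Kraj\v{n}\'ak and Waalkens,\cite{Krajnak20} who find the orbit inverse hyperbolic from $0.01205$~a.u.\ above the saddle, i.e., from about $-4.0225$~eV. Moreover, the transverse exponent of the SSPO is followed in Ref.~\onlinecite{Allahem12} up to $E_\text{c.i.}$, and it does not vanish again. A pair of real reciprocal multipliers can change sign only by returning to the unit circle, so that they remain negative. These data and Theorem~\ref{thm:sign} give the following conclusion.

\emph{The central sphere of the hydrogen exchange reaction is not normally hyperbolic at any energy from $-4.02482$~eV to the conical intersection. From $-4.02425$~eV onwards it has no reaction cylinder.}

The failure thus extends over $2.07$~eV instead of $0.003$~eV. Normal hyperbolicity is confined to at most the lowest 14\% of the range between the saddle and $E_\text{c.i.}$.

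\section{\label{sec:criterion}A criterion for normal hyperbolicity}

The sign rule is only a necessary condition. We now give the complete one. For an ergodic invariant probability measure $\mu$ on $S$, let $\lambda_\text{int}(\mu)$ and $\lambda_\text{ext}(\mu)$ be the largest Lyapunov exponents on $TS$ and on $\nu$. Such a measure may be carried, for example, by a periodic orbit, a torus or a chaotic set. Let $\Lambda_T$ be the minimum over $z\in S$ of the lowest Dirichlet eigenvalue of $-d^2/dt^2+W(\phi_tz)$ on $[0,T]$.

\begin{theorem}\label{thm:criterion}
(a) The bundle $\nu$ is hyperbolic if and only if $\Lambda>0$. If $\Lambda\le0$, some trajectory in $S$ has a nonzero transverse variation that is bounded for all time.

(b) The sphere $S$ is $k$-normally hyperbolic if and only if
\[
\Lambda>0\quad\text{and}\quad\lambda_\text{ext}(\mu)>k\,\lambda_\text{int}(\mu)
\]
for every ergodic $\mu$.

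(c) For every $T>0$,
\begin{equation}
\Lambda_T-\frac{\pi^2}{T^2}\le\Lambda\le\Lambda_T .
\label{finiteT}
\end{equation}
\end{theorem}

For a single periodic orbit, Eq.~\eqref{Hill} is hyperbolic whenever zero lies in any gap of the band spectrum. Part (a) says that on a sphere only the region below the spectrum is available. By part (c), the sign of $\Lambda$, if it is nonzero, can be decided from trajectory segments of finite length.

\begin{lemma}\label{lem:riccati}
Every continuous invariant line field in $\nu$ has the form $\dot u=s(z)u$, where $s$ is continuous on $S$ and satisfies $\dot s+s^2=W$. If such a line field exists, then $\Lambda\ge0$.
\end{lemma}

\begin{proof}
Because $S$ is simply connected, there is a continuous function $\theta:S\to\R$ such that the line at $z$ is spanned by $(u,\dot u)=(\sin\theta(z),\cos\theta(z))$. Invariance and Eq.~\eqref{Hill} give
\begin{equation}
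\dot\theta=\cos^2\theta-W\sin^2\theta .
\label{Pruefer}
\end{equation}
Thus $\theta$ can pass a multiple of $\pi$ only upwards.

Suppose that $\theta(z_0)=j\pi$ with $j\in\Z$. The open set
\[
\{z\in S:\ \theta(z)<j\pi<\theta(\phi_2z)\}
\]
contains $\phi_{-1}z_0$, and none of its points returns to it at a time $t\ge2$. This contradicts the Poincar\'e recurrence theorem. Hence $s=\cot\theta$ is finite everywhere, and \eqref{Pruefer} becomes $\dot s+s^2=W$. Integration by parts then gives $Q_z[u]=\int(\dot u-su)^2dt\ge0$.
\end{proof}

We will use two published results. The first is due to Selgrade\cite{Selgrade75} and to Sacker and Sell.\cite{Sacker76} If a linear flow on a vector bundle over a compact chain recurrent base has no nonzero bounded orbit, then the bundle is the sum of continuous invariant subbundles that are uniformly contracted and expanded. The flow on $S$ is chain recurrent by Poincar\'e recurrence, and area preservation forces both subbundles of $\nu$ to be lines.

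The second is the semi-uniform subadditive ergodic theorem.\cite{Schreiber98,Sturman00} If continuous functions on a compact metric space with a flow satisfy $g_{t+t'}\le g_t+g_{t'}\circ\phi_t$, then
\begin{equation}
\lim_{t\to\infty}\frac1t\max_z g_t(z)=\max_\mu\lim_{t\to\infty}\frac1t\int g_t\,d\mu ,
\label{semiuniform}
\end{equation}
where $\mu$ ranges over the ergodic measures. The maximum is attained because the limit on the right is affine and upper semicontinuous in the invariant measure.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(a) Let $\nu$ be hyperbolic. Lemma~\ref{lem:riccati} provides slopes $s_+$ and $s_-$ for $\nu^u$ and $\nu^s$. Put $s=(s_++s_-)/2$ and $h=(s_+-s_-)/2$. The continuous function $h$ has no zeros. The sum and difference of the two Riccati equations are
\begin{equation}
\dot s+s^2+h^2=W,\qquad \dot h=-2sh .
\label{mean}
\end{equation}
The first of these yields
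\[
Q_z[u]=\int\bigl[(\dot u-su)^2+h^2u^2\bigr]dt ,
\]
so that $\Lambda\ge\min_S h^2>0$.

Conversely, let $\Lambda>0$, and let $u$ be a bounded solution of \eqref{Hill}. Choose $\chi$ equal to $1$ on $[-T,T]$, zero outside $[-2T,2T]$ and linear in between. Integration by parts gives
\[
\Lambda\int_{-T}^{T}u^2dt\le Q_z[\chi u]=\int\dot\chi^2u^2dt\le\frac2T\sup u^2 .
\]
Letting $T\to\infty$, we find $u=0$. By the theorem of Selgrade, Sacker and Sell, $\nu$ is hyperbolic. If $\Lambda\le0$, then $\nu$ is not hyperbolic, and the same theorem provides a bounded variation.

(b) Necessity follows from (a) and from integrating the logarithm of \eqref{NH} against $\mu$. For sufficiency, (a) supplies $\nu^s$ and $\nu^u$. The functions
\[
g_t(z)=k\ln\|d\phi_t|_{T_zS}\|-\ln\|d\phi_t|_{\nu^u_z}\|
\]
are continuous, and they are subadditive because $\nu^u$ is one-dimensional. The right-hand side of \eqref{semiuniform} equals $\max_\mu(k\lambda_\text{int}-\lambda_\text{ext})<0$. This proves the first inequality in \eqref{NH}.

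The flow preserves symplectic forms on $\nu$ and on $TS$ modulo the flow direction. Both Lyapunov spectra are therefore symmetric about zero, and the reversed flow has the same $\lambda_\text{int}$ and $\lambda_\text{ext}$. The same argument then proves the second inequality.

(c) The upper bound follows from the definition. For the lower bound we use a standard localization formula.\cite{Cycon87} Let $\chi_\tau(t)=\sqrt{2/T}\,\sin(\pi(t-\tau)/T)$ on $[\tau,\tau+T]$, and let it be zero elsewhere. For each $t$, the integrals of $\chi_\tau^2$, $\chi_\tau\dot\chi_\tau$ and $\dot\chi_\tau^2$ over $\tau$ are $1$, $0$ and $\pi^2/T^2$. Consequently
\[
Q_z[u]+\frac{\pi^2}{T^2}\int u^2dt=\int Q_z[\chi_\tau u]\,d\tau\ge\Lambda_T\int u^2dt .\qedhere
\]
\end{proof}

If a periodic orbit has a negative or nonreal transverse multiplier, Floquet's theorem provides a real solution of \eqref{Hill} that changes sign infinitely often. Jacobi's criterion then gives $\Lambda<0$. For hydrogen exchange, $\Lambda$ is therefore negative from $-4.02425$~eV up to $E_\text{c.i.}$.

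\section{\label{sec:trapped}Trapped trajectories and recrossing}

We now ask which invariant sets can make TST fail. This section makes no assumption about stability, and it also applies for $n=2$.

A \emph{bottleneck} is a compact region $B\cong S^{2n-2}\times[-1,1]$ in the regular part of $\Sigma$ with the following properties. Its interior contains $D$, which separates the reactant end $\partial_R$ from the product end $\partial_P$. Each end consists of an entrance disc and an exit disc with a common rim. The flow crosses the interiors of these discs transversally, and a trajectory through a rim lies outside $B$ for small $t\ne0$. Thus $B$ is an isolating block.\cite{Conley71} For a harmonic saddle with reaction coordinate $q_n$, the region $|q_n|\le1$ is an example.

We follow a trajectory only while it stays in $B$. Let $A^+$ and $A^-$ be the compact sets of points that stay for all positive and for all negative times. The \emph{trapped set} is $K=A^+\cap A^-\supset S$. Points outside $A^+\cup A^-$ lie on \emph{scattering trajectories}, and we call the connected components of this open set \emph{channels}. A scattering trajectory is reactive if it enters and leaves at different ends.

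\begin{theorem}\label{thm:exact}
Let $B$ be a bottleneck.

(a) If there is a reactive trajectory, the number of channels is
\begin{equation}
3+\operatorname{rank}\check H^{2n-3}(K),
\label{count}
\end{equation}
where $\check H$ denotes \v{C}ech cohomology with integer coefficients. Otherwise the same formula holds with $2$ in place of $3$.

(b) Suppose that $K\setminus S$ is empty or has topological dimension at most $2n-4$. Then no trajectory crosses $D$ twice while it stays in $B$, and the reactive flux from $\partial_R$ to $\partial_P$ equals the flux through $D_+$.
\end{theorem}

If trajectories that leave $B$ do not come back, part (b) says that TST gives the exact microcanonical rate. The case $K=S$ is the multidimensional form of the statement that TST is exact if the transition state is unique.\cite{Pechukas79} For $n=3$ the theorem says more. Even countably many additional periodic orbits, connecting orbits and two-dimensional tori cannot by themselves cause recrossing, because their union has dimension at most two.

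\begin{proof}
We first collect some properties of a block. The exit time is continuous on $X=B\setminus A^+$, and the entrance time is continuous on $Y=B\setminus A^-$.\cite{Conley71} The flow therefore deforms $X$ onto the two exit discs and $Y$ onto the two entrance discs. A scattering trajectory misses $S$ and so crosses $D$ transversally. Hence its entrance end, its exit end and its numbers of crossings through $D_+$ and $D_-$ are constant on each channel.

The sets $\phi_tA^+$ all have the same finite volume and decrease to $K$ as $t\to\infty$. Thus $A^+\setminus K$ has volume zero, and so does $A^-\setminus K$. It follows that scattering trajectories carry all the flux through the ends. They are dense in $B$ if $K$ has no interior points.

(a) The open sets $X$ and $Y$ cover $B\setminus K$. Each has two components and trivial first homology. The Mayer--Vietoris sequence reads
\begin{multline}
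0\to H_1(B\setminus K)\xrightarrow{\ \partial\ }H_0(X\cap Y)\\
\to\Z^2\oplus\Z^2\to H_0(B\setminus K)\to0 .
\label{MV}
\end{multline}
The group $H_0(X\cap Y)$ is freely generated by the channels, and the next map records their exit and entrance ends. The rims belong to both $X$ and $Y$. Hence $B\setminus K$ is connected if there is a reactive trajectory and has two components otherwise.

We have $H_1(B)=0$, and $H_2(B\setminus K)\to H_2(B)$ is onto because $B$ deforms onto $\partial_R$. Therefore $H_1(B\setminus K)\cong H_2(B,B\setminus K)$. For compact sets $L\subset K$ in the interior of $B$, Alexander duality\cite{Spanier} states that
\begin{equation}
H_j(B\setminus L,B\setminus K)\cong\check H^{2n-1-j}(K,L).
\label{duality}
\end{equation}
With $L=\emptyset$ we obtain $H_1(B\setminus K)\cong\check H^{2n-3}(K)$. Counting ranks in \eqref{MV} proves (a).

(b) The group $\check H^j(K,S)$ is the compactly supported cohomology of $K\setminus S$, and by hypothesis it vanishes for $j\ge2n-3$. By \eqref{duality}, the inclusion $B\setminus K\subset B\setminus S$ induces isomorphisms on $H_0$ and $H_1$. Thus $B\setminus K$ is connected and
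\[
H_1(B\setminus K)\cong H_1(B\setminus S)\cong\Z .
\]
There is then a reactive trajectory, and there are exactly four channels.

The flux form $\omega^{n-1}/(n-1)!$ is exact,\cite{MacKay90} so that the net flux through the closed surface $\partial_R$ vanishes. The two reactive fluxes are therefore equal. A reactive channel is open and carries positive flux, so there is one in each direction. We call them $C_{RP}$ and $C_{PR}$. The other two channels, $C_{RR}$ and $C_{PP}$, contain the rims, and their trajectories do not meet $D$. By \eqref{MV}, the image of $\partial$ is generated by
\begin{equation}
C_{RR}+C_{PP}-C_{RP}-C_{PR}.
\label{generator}
\end{equation}

We now build a loop $\Gamma$ from four arcs. The first follows a trajectory of $C_{RP}$ and continues within the exit disc of $\partial_P$ to its rim. The second runs within the entrance disc of $\partial_P$ to the start of a trajectory of $C_{PR}$. The third follows that trajectory and continues within the exit disc of $\partial_R$ to its rim. The fourth closes the loop within the entrance disc of $\partial_R$. The first and third arcs lie in $X$, the others in $Y$, and the boundary of the first and third is \eqref{generator}. Hence $\Gamma$ generates $H_1(B\setminus K)$, and so it generates $H_1(B\setminus S)$.

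The intersection number with $D_+$ is a homomorphism $H_1(B\setminus S)\to\Z$. It takes the value $1$ on a small loop around $S$, and so its value on the generator $\Gamma$ is $\pm1$. If the two reactive trajectories cross $D$ in total $2j+1$ and $2l+1$ times, they cross $D_+$ exactly $j+1$ and $l$ times, always in the same direction. Thus $j+l+1=1$, and $j=l=0$.

No scattering trajectory therefore crosses $D$ twice. These trajectories are dense, and two transverse crossings persist under small displacements, so that no other trajectory does either. In particular, the trajectories that start in $D_+\cap A^+$ stay in $B$ and never return to $D$. If they carried positive flux, they would fill an infinite volume. The same applies to $D_+\cap A^-$ in reversed time. Almost every point of $D_+$ thus lies on a trajectory of $C_{RP}$, and each such trajectory meets $D_+$ once. The two fluxes agree.
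\end{proof}

\section{\label{sec:breakdown}Breakdown of the reaction cylinders}

It remains to relate recrossing to the criterion of Sec.~\ref{sec:criterion}. We also ask whether the usual picture of intersecting stable and unstable manifolds might survive with surfaces that are merely continuous. A \emph{saddle neighbourhood} is a compact neighbourhood $U$ of $S$, within the domain of $F$, together with a homeomorphism $U\cong S\times[-1,1]^2$ that takes $S$ to $S\times\{0\}$. We require that the points which stay in $U$ for all positive or for all negative times be exactly those on the two coordinate axes of the square.

\begin{theorem}\label{thm:link}
If $\Lambda>0$, every neighbourhood of $D$ contains a bottleneck in which $K=S$ and $D$ is not recrossed. This holds whatever the internal Lyapunov exponents are.

If $\Lambda<0$, then:

(a) For a set of $z\in S$ of positive microcanonical measure, the zeros of every solution of \eqref{Hill} have positive lower density in time.

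(b) Let $G$ be any $C^1$ function near $S$ in $\Sigma$ with $G=0$ and $dG\neq0$ on $S$. For every $j$ and every neighbourhood of $S$, an open set of trajectories crosses the surface $G=0$ at least $j$ times without leaving that neighbourhood.

(c) The sphere has neither a reaction cylinder nor a saddle neighbourhood.

(d) In every bottleneck, either $K$ has interior points or $\check H^{2n-3}(K)$ has infinite rank.
\end{theorem}

\begin{proof}
Let $\Lambda>0$ and put $f=|h|^{-1/2}$, with $h$ as in \eqref{mean}. Then $\dot f=sf$ and $\ddot f=(W-h^2)f$, so that
\begin{equation}
f>0,\qquad W-\ddot f/f>0 .
\label{super}
\end{equation}
We can replace $f$ by a smooth function that satisfies \eqref{super}. To do so, first convolve $f$ along trajectories with a narrow smooth kernel. This changes $f$, $\dot f$ and $\ddot f$ by uniformly small amounts. Then, with the kernel fixed, replace $f$ inside the convolution by a sufficiently close smooth function on $S$.

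Extend $\sqrt a\,f$ to a smooth positive function near $D$, and set $\Phi=F/(\sqrt a\,f)$. The functions $\Phi$ and $\dot\Phi$ are coordinates transverse to $S$, and $\ddot\Phi$ vanishes on $S$. Near $S$ we therefore have
\begin{equation}
\ddot\Phi=\tilde\alpha\,\Phi+\tilde\beta\,\dot\Phi
\label{convex}
\end{equation}
with smooth coefficients. The linearization of $\Phi$ is $u/f$. Substituting it into \eqref{Hill} shows that $\tilde\alpha=W-\ddot f/f>0$ on $S$.

For small $\varepsilon$, the region $B=\{|\Phi|\le\varepsilon\}$ around $D$ is diffeomorphic to $D\times[-1,1]$. By the implicit function theorem, the set $\dot\Phi=0$ cuts each of its ends into two discs. All zeros of $\dot\Phi$ in $B$ lie close to $S$, and there \eqref{convex} gives $\Phi\ddot\Phi>0$ unless $\Phi=0$. Thus $|\Phi|$ has a strict minimum along a trajectory at each of its nonzero critical points. It follows that $B$ is a bottleneck and that no trajectory can leave $D$ and return to it within $B$. The maximum of $|\Phi|$ on the compact invariant set $K$ must also be zero. Hence $K\subset D$, and $K=S$.

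Now let $\Lambda<0$.

(a) By Jacobi's criterion, there are $z$ and $T$ for which the solution with $u(0)=0$ and $\dot u(0)=1$ changes sign in $(0,T)$. The same is true for all $z$ in an open set $O$. By Sturm's separation theorem, every solution then has a zero in $[jT,(j+1)T)$ whenever $\phi_{jT}z\in O$. By Birkhoff's ergodic theorem, such integers $j$ have positive density for almost every $z\in O$.

(b) Take a nonzero variation $\sigma(t)\in\nu$ along a trajectory from (a). Its angle $\theta(t)$ obeys \eqref{Pruefer} and tends to infinity. The linear form $dG$ does not vanish on $\nu$, and $S$ is simply connected. There is therefore a continuous function $\psi:S\to\R$ such that $dG(\sigma(t))$ is a positive multiple of $\sin(\theta(t)-\psi(\phi_tz))$. Because $\psi$ is bounded, $dG(\sigma(t))$ changes sign infinitely often.

Let $z_\varepsilon$ be a curve in $\Sigma$ through $z$ with tangent $\sigma(0)$. On any finite time interval, $\phi_tz_\varepsilon$ stays within a distance $O(\varepsilon)$ of $S$, and
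\[
G(\phi_tz_\varepsilon)=\varepsilon\,dG(\sigma(t))+o(\varepsilon).
\]
For small $\varepsilon>0$ this trajectory, and every trajectory sufficiently close to it, has the required sign changes.

(c) A reaction cylinder would give an invariant line field, and Lemma~\ref{lem:riccati} would imply $\Lambda\ge0$. Suppose that $U$ is a saddle neighbourhood. The angle $\Theta=\arg(\dot F+iF)$ is defined modulo $2\pi$ on $U\setminus S$. It is a multiple of $\pi$ exactly on $D$, where $\dot\Theta=1$. Each closed quadrant of $U$, with $S$ removed, is simply connected, so that $\Theta$ has a continuous real branch on it. This branch is bounded on the compact set in which the quadrant meets the boundary of $U$.

A trajectory off the axes enters and leaves $U$, and in between it stays in one quadrant. Its total change of $\Theta$, and hence its number of crossings, is therefore bounded by a constant. Because the axes have no interior points, this contradicts (b) with $G=F$.

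(d) If $K$ has no interior points, scattering trajectories are dense. By (b), their numbers of crossings are unbounded. There are thus infinitely many channels, and Theorem~\ref{thm:exact}(a) applies.
\end{proof}

The second half of the theorem applies to hydrogen exchange from $-4.02425$~eV to $E_\text{c.i.}$. By (a), the SSPO is not the only orbit that is incompatible with normal hyperbolicity. A set of positive measure shares its transverse oscillation, a property that the size of a Lyapunov exponent does not reveal. By (b), local recrossing cannot be removed by any differentiable deformation of the dividing surface that keeps it anchored at the central sphere.

\section{\label{sec:conclusion}Concluding remarks}

A central sphere in three or more degrees of freedom is normally hyperbolic precisely when its transverse Lyapunov exponents dominate and $\Lambda>0$. The second condition is stronger than instability because it forbids neighbouring trajectories to wind around the sphere. In the hydrogen exchange reaction, the neighbours of the symmetric stretch orbit acquire half a turn per period while that orbit is transversally stable, and they keep it afterwards. The sphere thus becomes strongly unstable again without becoming normally hyperbolic. A true recovery requires the winding to be undone, as it is in the model of the appendix.

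TST can fail in two ways. Local recrossing is absent if $\Lambda>0$ and unlimited if $\Lambda<0$. Recrossing after a longer excursion can occur even around a NHIM, as Ref.~\onlinecite{Allahem12} points out. Within a bottleneck, both kinds require a trapped set outside the sphere whose dimension is at least that of the sphere itself.

Our results do not locate the first breakdown in hydrogen exchange, which could occur below $-4.02482$~eV. The bounds \eqref{finiteT} provide a way to search for it. They also leave open whether other NHIMs, for example ones that contain the asymmetric periodic orbits of the collinear reaction,\cite{Inarrea11,Krajnak20} take over the role of the central sphere at high energies.

\appendix*
\section{A model in which normal hyperbolicity returns}

Fix energies $E_1,\dots,E_J>0$ and a width $\varepsilon>0$. We construct a system whose central sphere fails to be a NHIM at each $E_j$, but is $k$-normally hyperbolic for all $k$ at every energy $E>0$ with $|E-E_j|\ge\varepsilon$ for all $j$. Take $q,p\in\R^{n-1}$ and
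\[
H=\tfrac12\bigl(|p|^2+|q|^2+p_x^2\bigr)-\tfrac12\bigl[1-g(|q|^2)\bigr]x^2 .
\]
Here $g$ is smooth, $0\le g\le2$ and $g(E_j)=2$. It vanishes outside the intervals $[E_j-\delta,E_j+\delta]$, where $\delta$ is smaller than $\varepsilon/2$ and than all $E_j$. The origin is then a saddle of index one. With $M=\{x=p_x=0\}$ and $F=x$ we have $W=1-g(|q|^2)$. The motion in $S$ is harmonic, so that $\lambda_\text{int}=0$ and
\[
|q(t)|^2=E+R\cos(2t+\vartheta),\qquad 0\le R\le E .
\]

At $E=E_j$, a circular orbit has $R=0$ and $W\equiv-1$. Hence $\Lambda<0$.

If $|E-E_j|\ge\varepsilon$, an orbit can reach the $j$th interval only if $R\ge\varepsilon/2$. The cosine must then lie in an interval of length at most $4\delta/\varepsilon$, which it does for a time at most $\arccos(1-4\delta/\varepsilon)$ in each period $\pi$. For small $\delta$ we therefore have
\[
\int_I g\,dt\le2J\arccos(1-4\delta/\varepsilon)\le\tfrac14
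\]
on every time interval $I$ of length $\pi$. On such an interval,
\[
\max_I u^2\le\int_I\Bigl(\frac{u^2}{\pi}+2|u\dot u|\Bigr)dt\le2\int_I(\dot u^2+u^2)\,dt .
\]
Summing over consecutive intervals gives $Q_z[u]\ge\frac12\int(\dot u^2+u^2)\,dt$, and so $\Lambda\ge\frac12$. Then $\lambda_\text{ext}>0=\lambda_\text{int}$ for every ergodic measure, and Theorem~\ref{thm:criterion} proves the claim.

\end{document}
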